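\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amscd,hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title[A short proof of Lapan's theorems]{A short proof of Lapan's theorems on attracting domains of maps tangent to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapan showed that a germ of $\C^2$ tangent to the identity is conjugate to a translation on an attracting domain if it has a single characteristic direction and that direction is non-degenerate. For an automorphism, she obtained a Fatou--Bieberbach domain. We give a short proof of both results. An explicit first integral of the leading homogeneous part reduces the problem to one variable, where the Koebe one-quarter theorem yields the Fatou coordinate.
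\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short, self-contained proof of the two main theorems of Lapan \cite{L}. The terminology is recalled in \S\ref{prelim}.

\begin{thmA}
Suppose that a holomorphic germ $f:(\C^2,0)\to(\C^2,0)$ is tangent to the identity, that it has exactly one characteristic direction, and that this direction is non-degenerate. Then there are a domain $\Omega\subset\C^2$, with $0\in\partial\Omega$ and $f(\Omega)\subset\Omega$, and an injective holomorphic map $\Psi:\Omega\to\C^2$ such that
$$\Psi\circ f=\Psi+(0,1).$$
Every orbit in $\Omega$ converges to $0$ tangentially to the characteristic direction.
\end{thmA}

Vivas \cite{V} independently proved a more general result, for irregular characteristic directions. Both proofs start from a coordinate $v$ that increases by $1+o(1)$ at each step. The error may decay only like a negative power of $\log n$ along an orbit, and most of the work goes into correcting $v$ until the error is summable. For a germ of order $k$, Lapan solves a triangular system of $k$ differential equations and estimates the solutions on nested sectors. Vivas solves one differential equation and then makes a chain of further changes of variables. In both papers the invariant coordinate is constructed last.

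We construct the invariant coordinate first, as L\'opez-Hernanz and Rosas \cite{LR} did for a different class of germs. The slowly decaying terms cancel in a single Taylor expansion. The Fatou coordinate then comes from a normal family argument that needs no rate of decay, so those terms never have to be removed.

\begin{thmB}
If the germ in Theorem A is that of an automorphism $f$ of $\C^2$, then there are a domain $\Sigma\subsetneq\C^2$, with $0\in\partial\Sigma$ and $f(\Sigma)=\Sigma$, and a biholomorphism $\Psi:\Sigma\to\C^2$ such that $\Psi\circ f=\Psi+(0,1)$. Every orbit in $\Sigma$ converges to $0$.
\end{thmB}

Thus $\Sigma$ is a Fatou--Bieberbach domain. Automorphisms satisfying the hypothesis are supplied by jet interpolation \cite{BF,W1}.

In \S\ref{prelim} we fix the terminology, discuss related work, and prove two elementary lemmas. In \S\ref{region} we build an invariant function together with invariant regions, each of which is the product of a disk and a half-plane in suitable coordinates. The Fatou coordinate is constructed in \S\ref{fatou}, and Theorem A follows in \S\ref{conj}. In \S\ref{FB} we let the radius of the disk tend to infinity and obtain Theorem B.

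\section{Preliminaries}\label{prelim}

\begin{Def}
A holomorphic germ $f:(\C^2,0)\to(\C^2,0)$ is \emph{tangent to the identity of order} $k\geq2$ if $f=\Id+P_k+P_{k+1}+\cdots$, where $P_j$ is homogeneous of degree $j$ and $P_k\not\equiv0$. We write $P_k=(A,B)$.
\end{Def}

\begin{Def}
A point $[\xi]\in\p^1$ is a \emph{characteristic direction} of $f$ if $P_k(\xi)=\lambda\xi$ for some $\lambda\in\C$, that is, if it is a zero of the binary form $xB-yA$. It is \emph{non-degenerate} if $\lambda\neq0$. When $[0:1]$ is a non-degenerate characteristic direction, its \emph{director} is the derivative of $A(s,1)/B(s,1)-s$ at $s=0$.
\end{Def}

When the director has positive real part, attracting domains with a conjugacy to a translation were found by Hakim \cite{H}; see also \cite{W2,AR}. Under the hypothesis of Theorem A the direction is a multiple zero of $xB-yA$, so its director is zero. A recent survey of the subject is \cite{LH}.

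The closest earlier work in method is \cite{LR}, whose hypotheses exclude a vanishing director. There an invariant function is obtained from a first integral of a model vector field and is made into a coordinate by Rouch\'e's theorem. Its level curves are then treated by taking differences of orbits, as in \cite[Lemma 10.10]{M}. We follow that plan, starting from the coordinates $(u,v)$ of \cite{L,V}. The convergence proof in \cite{LR} uses an error bounded by a negative power of $|v|$, which is not available here, and we use compactness instead. Normal families of normalized iterates are a classical way to solve Abel's equation on a half-plane; see Baker and Pommerenke \cite{BP}. The contribution of this paper is to show that these tools, with the cancellation in Lemma~\ref{step}, suffice for Theorems A and B.

None of the results just mentioned is used in the proofs. We need only textbook function theory: the Cauchy estimates, the theorems of Rouch\'e and Montel, the fact that a holomorphic bijection between open subsets of $\C^2$ is biholomorphic, and the following theorem \cite[Theorem I.1.3]{CG}.

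\begin{thm}[Koebe]\label{koebe}
If $\varphi$ is holomorphic and injective on the disk $|\zeta-\zeta_0|<\delta$, then its image contains the open disk with center $\varphi(\zeta_0)$ and radius $\delta|\varphi'(\zeta_0)|/4$.
\end{thm}

Throughout,
$$D_r:=\{\zeta\in\C:|\zeta|<r\},\qquad H_R:=\{\zeta\in\C:\re\zeta>R\}.$$
Logarithms and fractional powers on $H_0$ are principal branches. For a coordinate function such as $v$, we write $v_n:=v\circ f^n$.

\begin{lem}\label{normal}
Let $f$ be as in Theorem A, of order $k$. After a linear change of coordinates, the characteristic direction is $[0:1]$ and, with $s=x/y$,
\begin{equation}\label{ys}
y_1=y-\frac{a(s)}{k-1}\,y^{k}+O(y^{k+1}),\qquad
s_1=s-\frac{s^{k+1}}{k}\,y^{k-1}+O(y^k)
\end{equation}
as $y\to0$, uniformly for $|s|\leq1$. Here $a$ is a polynomial with $a(0)=1$.
\end{lem}

\begin{proof}
Move the characteristic direction to $[0:1]$. It is the only zero of $xB-yA$, so $xB-yA=cx^{k+1}$ with $c\neq0$. Non-degeneracy means that $\lambda=B(0,1)\neq0$. Conjugation by $(x,y)\mapsto(\alpha x,\beta y)$ multiplies $\lambda$ by $\beta^{k-1}$ and $c$ by $\alpha^k/\beta$, so we may assume that $\lambda=-1/(k-1)$ and $c=1/k$. The first formula then holds with $a(s)=-(k-1)B(s,1)$. The second follows from
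\[
s_1-s=\frac{yx_1-xy_1}{yy_1}=\frac{-c(sy)^{k+1}+O(y^{k+2})}{y^2(1+O(y))}.\qedhere
\]
\end{proof}

The next lemma will be applied once for each of the two coordinates.

\begin{lem}\label{onto}
Let $R>0$, and let $\varphi$ be holomorphic on $H_R$ with $|\varphi'-1|\leq\frac14$. Then $\varphi$ is injective. Moreover, for each $M>0$ there is $L>0$ such that every $t$ with $|\im t|\leq M$ and $\re t\geq L$ equals $\varphi(\zeta)$ for some $\zeta\in H_R$ with $|\zeta-t|<\frac12\re t$.
\end{lem}

\begin{proof}
Since $H_R$ is convex, $\varphi-\Id$ is $\frac14$-Lipschitz. Hence $\varphi$ is injective, and $|\varphi(\zeta)-\zeta|\leq\frac14|\zeta|+C$ for some constant $C$. If $\re t$ is large, the closed disk $|\zeta-t|\leq\frac12\re t$ lies in $H_R$, and on it
$$|\varphi(\zeta)-\zeta|\leq\tfrac38\re t+\tfrac14M+C<\tfrac12\re t.$$
By Rouch\'e's theorem, $\varphi(\zeta)-t$ has a zero inside this disk because $\zeta-t$ does.
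\end{proof}

\section{Invariant Region}\label{region}

From now on $f$ is normalized as in Lemma~\ref{normal}. Fix $\rho\geq1$ such that $|a(u^{-1/k})-1|\leq\frac14$ on $H_\rho$, and let $T$ be a holomorphic function on $H_\rho$ with
$$T'(u)=a(u^{-1/k}).$$
Then $T''$ is bounded, and $T$ is injective by Lemma~\ref{onto}. On the open set
$$S:=\left\{(sy,y)\ :\ s=u^{-1/k},\ y=v^{-1/(k-1)},\ u\in H_\rho,\ v\in H_0\right\}$$
the functions $u=s^{-k}$ and $v=y^{1-k}$ are holomorphic coordinates. Define
\begin{equation}\label{h}
h:=T(u)-\log v,\qquad V_{r,R}:=\{p\in S:\ |h(p)|<r,\ \re v(p)>R\}.
\end{equation}

The function $h$ is the first integral of the vector field $A\partial_x+B\partial_y$ that one finds by separating variables. For instance, if $P_2=(-xy,\ -y^2+x^2/2)$, then $h=y^2/x^2+\log x$ up to a constant. We first show that $f$ changes $h$ very little, and then replace $h$ by a function that $f$ does not change at all.

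\begin{lem}\label{step}
Fix $r>0$. For all large $R$, the map $(h,v):V_{r,R}\to D_r\times H_R$ is a biholomorphism, and $f$ maps $V_{r,R}$ injectively into $S$. Moreover,
\begin{equation}\label{hv}
s=o(1),\qquad v_1=v+1+o(1),\qquad h_1=h+O\big(|v|^{-1-1/k}\big)
\end{equation}
as $\re v\to\infty$, uniformly on $V_{r,R}$.
\end{lem}

\begin{prop}\label{integral}
Fix $r>0$. For all large $R$, the orbits of points of $V_{r+2,R}$ stay in $S$, and $h_n$ converges uniformly on $V_{r+2,R}$ to a holomorphic function $\tau$. The set
$$\Omega_{r,R}:=\{p\in V_{r+2,R}:\ |\tau(p)|<r\}$$
is mapped injectively into itself by $f$, with $\tau\circ f=\tau$ and $|v_1-v-1|<\frac12$ on it. The map $(\tau,v):\Omega_{r,R}\to D_r\times H_R$ is a biholomorphism.
\end{prop}

\begin{proof}[Proof of Lemma~\ref{step}]
The map $(h,v)$ is injective on $S$ because $T$ is injective. Given $(h,v)\in D_r\times H_R$, the number $t=h+\log v$ satisfies $|\im t|<r+\pi/2$ and $\big|\re t-\log|v|\big|<r$. For large $R$, Lemma~\ref{onto} gives $u\in H_\rho$ with $T(u)=t$ and
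\begin{equation}\label{ulog}
\tfrac13\log|v|\leq\re u\leq|u|\leq2\log|v|.
\end{equation}
This proves the first assertion, and it shows that $s=u^{-1/k}\to0$. On $V_{r,R}$ we have $|x|\leq|y|<R^{-1/(k-1)}$, so $f$ is defined and injective there when $R$ is large.

Put $\eps=|v|^{-1/k}$. By \eqref{ulog},
$$|v|^{-1}\leq|y|\leq\left|\frac{y}{s^{k+1}}\right|=\frac{|u|^{1+1/k}}{|v|^{1/(k-1)}}=O(\eps).$$
Since $y^{k-1}=1/v$ and $s^k=1/u$, the formulas \eqref{ys} become
$$\frac{y_1}{y}=1-\frac{a(s)+O(\eps)}{(k-1)v},\qquad \frac{s_1}{s}=1-\frac{1+O(\eps)}{kuv}.$$
Raising them to the powers $1-k$ and $-k$, we find that $v_1=y_1^{1-k}$ and $u_1=s_1^{-k}$ satisfy
\begin{equation}\label{uv}
v_1=v+a(s)+O(\eps),\qquad u_1=u+\frac{1+O(\eps)}{v}.
\end{equation}
In particular $v_1=v+1+o(1)$. For large $R$ we have $v_1\in H_0$ and, by \eqref{ulog}, $u_1\in H_\rho$. The ratios $y_1/y$, $s_1/s$, $v_1/v$ and $u_1/u$ are all close to $1$, so $y_1$ and $s_1$ are the principal roots $v_1^{-1/(k-1)}$ and $u_1^{-1/k}$. Hence $f(V_{r,R})\subset S$.

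Finally, $T'(u)=a(s)$ and $T''$ is bounded, so \eqref{uv} and Taylor's formula give
$$T(u_1)-T(u)=\frac{a(s)+O(\eps)}{v},\qquad \log v_1-\log v=\frac{a(s)+O(\eps)}{v}.$$
On subtracting, the terms $a(s)/v$ cancel and leave $h_1-h=O(\eps/|v|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{integral}]
Apply Lemma~\ref{step} with $r+3$ in place of $r$. There is a constant $C$ such that, for all large $R$,
$$|v_1-v-1|<\tfrac12\quad\text{and}\quad|h_1-h|\leq C(\re v)^{-1-1/k}\qquad\text{on }V_{r+3,R}.$$
Take $R$ so large that also $C\sum_{n\geq0}(R+n/2)^{-1-1/k}<1$. By induction, an orbit starting in $V_{r+2,R}$ stays in $V_{r+3,R}$ and satisfies
$$\re v_n>R+\frac n2,\qquad |h_{n+1}-h_n|\leq C\Big(R+\frac n2\Big)^{-1-1/k}.$$
Thus $h_n$ converges uniformly on $V_{r+2,R}$ to a holomorphic function $\tau$, and
\begin{equation}\label{close}
|\tau-h_n|<1\qquad\text{for all }n\geq0.
\end{equation}
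If $p\in\Omega_{r,R}$, then \eqref{close} shows that $p$ and $f(p)$ lie in $V_{r+1,R}$. The definition of $\tau$ gives $\tau(f(p))=\tau(p)$, so $f(p)\in\Omega_{r,R}$.

Now fix $v\in H_R$ and $c\in D_r$, and regard $\tau$ as a function of $h\in D_{r+2}$. For $|h|\geq r+1$ we have $|\tau-h|<1<|h-c|$. Therefore $\tau-c$ has no zero with $|h|\geq r+1$, and by Rouch\'e's theorem it has exactly one with $|h|<r+1$. So $(\tau,v):\Omega_{r,R}\to D_r\times H_R$ is a holomorphic bijection.
\end{proof}

\section{Fatou Coordinate}\label{fatou}

Fix $r$ and $R$ as in Proposition~\ref{integral}. In the coordinates $(\tau,v)\in D_r\times H_R$, the map $f$ takes the form
$$(\tau,v)\mapsto(\tau,g_\tau(v)),\qquad g_\tau(v)=v+d(\tau,v).$$
Each $g_\tau:H_R\to H_R$ is injective, and $d$ is holomorphic with $|d-1|<\frac12$. By \eqref{hv}, $d\to1$ uniformly as $\re v\to\infty$. Nothing else about $f$ is used in this section.

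\begin{prop}\label{abel}
There is a holomorphic function $\omega$ on $D_r\times H_{R+1}$ such that
\begin{equation}\label{abeleq}
\omega(\tau,g_\tau(v))=\omega(\tau,v)+1
\end{equation}
and such that $\partial_v\omega\to1$ uniformly as $\re v\to\infty$.
\end{prop}

\begin{proof}
Let $(\tau,v)\in D_r\times H_{R+1}$, and let $\Delta\subset H_R$ be the disk with center $v$ and radius $\frac12$. Since $|d|>\frac12$, the point $g_\tau(v)$ is not in $\Delta$. The iterate $g_\tau^n$ is injective on $H_R$, so $g_\tau^n(\Delta)$ omits $g_\tau^{n+1}(v)$. This omitted point is within $\frac32$ of $g_\tau^n(v)$. Theorem~\ref{koebe} therefore gives $\frac18|(g_\tau^n)'(v)|\leq\frac32$, that is,
$$|(g_\tau^n)'(v)|\leq12\qquad\text{for all }n\geq0.$$
Consequently the holomorphic functions
$$\varphi_n(\tau,v):=g_\tau^n(v)-g_\tau^n(R+2)$$
satisfy $|\varphi_n|\leq12|v-R-2|$ on $D_r\times H_{R+1}$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $\omega$ of $(\tau,v)$, and $|\partial_v\omega|\leq12$. Since $\re g_\tau^n(v)\to\infty$,
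$$\varphi_n(\tau,g_\tau(v))-\varphi_n(\tau,v)=d(\tau,g_\tau^n(v))\longrightarrow1,$$
which proves \eqref{abeleq}.

The Cauchy estimate for $\partial_v\omega$ gives $|\partial_v^2\omega|\leq12/(\re v-R-1)$. Taylor's formula on the segment from $v$ to $v+d(\tau,v)$ now turns \eqref{abeleq} into
$$1=d\cdot\partial_v\omega+O(1/\re v)\qquad\text{as }\re v\to\infty.$$
As $d\to1$ uniformly, so does $\partial_v\omega$.
\end{proof}

\section{Conjugacy to Translation}\label{conj}

For each $r>0$, take $R$ and $\omega$ as in \S\ref{fatou}, and choose $R'>R+1$ with $|\partial_v\omega-1|\leq\frac14$ on $D_r\times H_{R'}$. Set
$$\Omega_r:=\Omega_{r,R'},\qquad \Psi_r:=\big(\tau,\omega(\tau,v)\big):\Omega_r\to D_r\times\C.$$
By Proposition~\ref{integral}, $\Omega_r$ is a domain and $f(\Omega_r)\subset\Omega_r$.

\begin{prop}\label{local}
The map $\Psi_r$ is injective and $\Psi_r\circ f=\Psi_r+(0,1)$. For every $(c,w)\in D_r\times\C$, the point $(c,w+n)$ lies in $\Psi_r(\Omega_r)$ for all large $n$.
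\end{prop}

\begin{proof}
The functional equation restates $\tau\circ f=\tau$ and \eqref{abeleq}. The other two assertions follow from Lemma~\ref{onto}, applied to $\omega(c,\cdot)$ on $H_{R'}$ for each $c\in D_r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Along an orbit in any $\Omega_r$ we have $\re v_n\to\infty$. Hence $y_n\to0$, and $x_n/y_n=s_n\to0$ by \eqref{hv}. So the orbit converges to $0$ tangentially to $[0:1]$. Since $0\notin S$, it follows that $0\in\partial\Omega_r$. Take $\Omega=\Omega_1$ and $\Psi=\Psi_1$.
\end{proof}

\section{Fatou--Bieberbach Domain}\label{FB}

\begin{proof}[Proof of Theorem B]
Let $f$ be an automorphism of $\C^2$. For $r=1,2,\dots$ put
$$\Sigma_r:=\bigcup_{n\geq0}f^{-n}(\Omega_r),$$
and extend $\Psi_r$ to $\Sigma_r$ by setting $\Psi_r:=\Psi_r\circ f^n-(0,n)$ on $f^{-n}(\Omega_r)$. By Proposition~\ref{local} and the bijectivity of $f$, the extension is a well-defined biholomorphism
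$$\Psi_r:\Sigma_r\to D_r\times\C,\qquad\text{with}\quad\Psi_r\circ f=\Psi_r+(0,1).$$

Along an orbit in $\Sigma_r$ we have $\re v_n\to\infty$, and $h_n$ converges to a point of $D_r$. Such an orbit enters $\Omega_{r+1}$, by the definition of that set. Hence $\Sigma_r\subset\Sigma_{r+1}$. The first component of $\Psi_r$ is $\tau=\lim h_n$, which does not depend on $r$, so we may write $\Psi_r=(\tau,\omega^{(r)})$.

It remains to match the second components. On $D_r\times\C$ we have
$$\Psi_{r+1}\circ\Psi_r^{-1}(\tau,w)=(\tau,\chi(\tau,w)),\qquad \chi(\tau,w+1)=\chi(\tau,w)+1.$$
Each $\chi(\tau,\cdot)$ is an injective entire function. It is therefore affine, and the last identity forces its slope to be $1$. Thus
$$\omega^{(r+1)}=\omega^{(r)}+c_r(\tau)\quad\text{on }\Sigma_r,$$
where $c_r=\chi(\cdot,0)$ is holomorphic on $D_r$.

We conclude with the usual Mittag-Leffler argument. Subtracting a polynomial in $\tau$ from $\omega^{(r+1)}$ preserves all the properties of $\Psi_{r+1}$ listed in this proof. For $r=1,2,\dots$ in turn, subtract a Taylor polynomial of $c_r$ of such high degree that the new $c_r$ satisfies $|c_r|\leq2^{-r}$ on $D_{r/2}$. Then $\sum_{j\geq r}c_j$ converges uniformly on $D_r$. Hence $\Psi:=\lim_j\Psi_j$ exists on $\Sigma:=\bigcup_r\Sigma_r$, and
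$$\Psi=\Psi_r+\Big(0,\ \sum_{j\geq r}c_j(\tau)\Big)\quad\text{on }\Sigma_r.$$
This formula shows that $\Psi$ maps each $\Sigma_r$ biholomorphically onto $D_r\times\C$. So $\Psi:\Sigma\to\C^2$ is a biholomorphism, and in particular $\Sigma$ is connected. By construction $f(\Sigma)=\Sigma$, and the following diagram commutes:
$$\begin{CD}
\Sigma @>{f}>> \Sigma\\
@V{\Psi}VV @VV{\Psi}V\\
\C^2 @>{\Id+(0,1)}>> \C^2.
\end{CD}$$
Every orbit in $\Sigma$ enters some $\Omega_r$ and so converges to $0$. The fixed point $0$ is not in $\Sigma$, because the translation has no fixed point. Therefore $\Sigma\neq\C^2$ and $0\in\partial\Sigma$.
\end{proof}

\begin{rem}
The same proof gives the non-degenerate case of Vivas's theorem on irregular directions \cite{V}. Suppose only that $[0:1]$ is a non-degenerate characteristic direction and is a zero of $xB-yA$ of finite multiplicity $q+1\geq2$. After rescaling, \eqref{ys} holds with $b(s)s^{q+1}/q$ in place of $s^{k+1}/k$, where $b$ is a polynomial with $b(0)=1$. Take $s=u^{-1/q}$ and $T'(u)=a(s)/b(s)$, with $\rho$ large. The second formula in \eqref{uv} becomes $u_1=u+(b(s)+O(\eps))/v$, so the terms $a(s)/v$ cancel as before and Lemma~\ref{step} holds as stated. The rest of the argument depends on $f$ only through that lemma.
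\end{rem}

\end{document}
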